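\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[1]{\texttt{Rev}(#1)}
\newcommand{\MA}{\mathrm{MA}}
\DeclareMathOperator*{\avg}{avg}

\title{Tight Menu-Size Bounds for Mode Connectivity in Auction Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menu-based neural networks learn auctions by maximizing a non-concave revenue function. Hertrich, Tao and V\'egh proved that for \emph{RochetNet} with $n$ items, any two menus with about $(2/\eps)^{4n}$ options are joined by a path that loses at most $\eps$ revenue. We determine the correct order of this threshold. Already $3(11/\eps)^n$ options suffice, and for every fixed $n\ge2$, $\Omega(\eps^{-n})$ options are necessary. For \emph{affine maximizer auctions} with $m$ buyers, the threshold is $\Theta(\eps^{-mn})$ whenever $mn\ge 2$. We also show that their other sufficient condition, that only $\sqrt K$ of the $K$ options are in use, is optimal up to a constant factor. As a by-product, the menu size needed to approximate the optimal revenue within $\eps$ under correlated values is $\Theta(\eps^{-n})$.
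\end{abstract}

\section{Introduction}

A seller with a single item can maximize revenue by the auction of \citet{myerson}. With two or more items, optimal mechanisms may need infinitely many options even for one buyer \citep{ddt}, and this is the generic situation \citep{lnp}. \emph{Differentiable economics} searches for good mechanisms by gradient methods instead. In \emph{RochetNet} \citep{dutting}, each hidden neuron is an option of a menu offered to one buyer. \citet{curry} use a similar architecture for \emph{affine maximizer auctions} (AMAs) with several buyers.

\paragraph{Mode connectivity} Two solutions are \emph{$\eps$-mode-connected} if some path between them never falls more than $\eps$ below the worse endpoint. The property was observed in deep networks by \citet{garipov} and \citet{draxler}. \citet{htv} brought it to auction design and gave two sufficient conditions for RochetNet menus with $K+1$ options:
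\begin{enumerate}[(a)]
\item the menus are \emph{large}: $K+1\ge\lceil4/\eps^2\rceil^{2n}$, where $n$ is the number of items;
\item the menus are \emph{$\eps$-reducible}: in each, some $\sqrt{K+1}$ options serve the buyer with probability at least $1-\eps$.
\end{enumerate}
For AMAs with $m$ buyers, their bound in (a) is $\lceil16m^3/\eps^2\rceil^{2mn}$. Their only example of a barrier has $K=1$. We ask how far these conditions are from the truth.

\subsection{Our contributions}

\paragraph{RochetNet} Let $K^*(n,\eps)$ be the menu size from which on any two menus are $\eps$-mode-connected, for every distribution. Our main result is
\[
K^*(n,\eps)=\Theta(\eps^{-n})\qquad\text{for every fixed }n\ge2 .
\]
Theorem~\ref{thm:upper} gives $K^*\le\lceil3(11/\eps)^n\rceil$. As in \citet{htv}, the path has five linear pieces and the guarantee holds for each valuation separately. Theorem~\ref{thm:lower} gives, for every large $K$, two menus separated by a barrier of height $\Omega(K^{-1/n})$. For two items, the threshold thus drops from $O(\eps^{-8})$ to $\Theta(\eps^{-2})$.

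The constant in that lower bound depends on $n$. Theorem~\ref{thm:many} removes this dependence when $\eps$ is not extremely small: $K^*\ge(c/\eps)^n$ for $2^{-\sqrt n}\le\eps\le c$, with an absolute constant $c>0$. Finally, Theorem~\ref{thm:sqrt} shows that condition (b) is optimal. Two menus that use only $O(\sqrt K)$ options can be separated by a barrier of constant height.

\paragraph{Affine Maximizer Auctions} We prove that $3(19m/\eps)^{mn}$ options suffice (Theorem~\ref{thm:ama-upper}), and that the exponent $mn$ is optimal whenever $mn\ge2$ (Theorem~\ref{thm:ama-lower}).

\paragraph{Relation to previous results} For prediction networks, \citet{kuditipudi} derive mode connectivity from the ability to drop half of the neurons. By Theorem~\ref{thm:sqrt}, the analogous statement for RochetNet is false. \citet{baturin} relates barriers to approximation rates in shallow ReLU networks.

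Our upper bound combines three known ideas. Interpolating between \emph{pairs} of options is due to \citet{htv}. Discounting prices to make revenue robust appears in \citet{dughmi} and \citet{hn}. Covering the points $v+\nabla u(v)$, which parametrize the gradient of a convex function $u$ \citep{minty}, is the method of \citet{dudley} and \citet{bi}; see \citet{balazs} for max-affine functions. The new point is that one covering for the sum of the two utility functions selects all the pairs that are needed.

Our lower bounds treat revenue as a linear functional of the utility function \citep{mv,ddt} and perturb equal-revenue distributions. \citet{lnp} also perturb a distribution by a signed density in order to favor large menus. The rigidity argument in Appendix~\ref{app:rigid} is the classical one for polytopes with triangular faces \citep{shephard}; \citet{ln} connect such indecomposability to screening.

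The proofs also determine the menu size needed for an additive $\eps$-approximation of the optimal revenue (Corollary~\ref{cor:size}). For two items, it was known to be $O(\eps^{-4})$ \citep{hn} and $\Omega(\eps^{-1/4})$ \citep{gon}. The latter paper proves $O(\eps^{-2})$ under a hazard condition and asks for the tight bound. For correlated values, the answer is $\Theta(\eps^{-2})$.

\paragraph{Significance for Practitioners} Enlarging the menu lowers the barriers at rate $K^{-1/n}$, and no faster rate holds for all distributions. With many items, a guarantee therefore has to come from the instance, for example from a small number of active options. Our hard distributions are correlated and built for the purpose, so we make no claim about typical instances.

\section{Auction Settings}

There are $n$ items and $m$ additive buyers. We use the normalization of \citet{htv}: each valuation lies in $\V=\{v\in\R^n_{\ge0}:\|v\|_1\le1\}$, and the profile is drawn from an arbitrary distribution $F$ on $\V^m$. We write $\one$ for the all-ones vector and $\avg$ for a uniform average.

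\subsection{Single Buyer Auctions: RochetNet}

An \emph{option} $o=(x,p)\in[0,1]^n\times\R_{\ge0}$ is identified with the affine function $o(v)=v^\top x-p$. A \emph{menu of size $K$} is an indexed list $M$ of $K$ regular options together with the fixed \emph{default option} $(\mathbf 0,0)$. The buyer's utility is $u_M(v)=\max_{o\in M}o(v)$, and an option attaining the maximum is \emph{active} at $v$. The buyer takes an active option of the highest price, and we call this price $p_M(v)$. It is at most $1$. The revenue is $\rev M=\mathbb E_{v\sim F}[p_M(v)]$. A short menu can be padded with the option $(\mathbf 0,1)$, which is never active.

\subsection{Affine Maximizer Auctions}

As in \citet{htv}, all buyers have weight one. An option is a pair $o=(x,\beta)$ of an allocation $x\in[0,1]^{m\times n}$ with $\sum_ix_{ij}\le1$ for all $j$, and a boost $\beta\in\R$. We put $o(v)=v^\top x+\beta$ and again $u_M=\max_{o\in M}o$; the default option is $(\mathbf 0,0)$. Let $v_{-i}$ be $v$ with the values of buyer $i$ set to zero. The VCG payments add up to
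\begin{equation}\label{eq:pay}
p_M(v)=\sum_{i=1}^m u_M(v_{-i})-(m-1)\,u_M(v)-\beta(v),
\end{equation}
where $\beta(v)$ is the smallest boost of an active option. Again $\rev M=\mathbb E[p_M(v)]$.

\subsection{Mode Connectivity}

\begin{definition}
Menus $M_1,M_2$ of size $K$ are \emph{$\eps$-mode-connected} if they are joined by a continuous path of menus of size $K$, all of revenue at least $\min\{\rev{M_1},\rev{M_2}\}-\eps$. The threshold $K^*(n,\eps)$ is the least $K_0$ such that, for all $K\ge K_0$ and all $F$, any two RochetNet menus of size $K$ are $\eps$-mode-connected.
\end{definition}

\section{Mode Connectivity for the RochetNet}

We first prove the upper bound and then the three lower bounds. Two longer proofs are deferred to Appendix~\ref{app:rochet}.

\subsection{Connecting large menus}

The first two statements hold for any $m$, so that we can reuse them for AMAs. For $\delta>0$, let
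\[
N(\delta)=\bigl(e\,(1+\sqrt{2/\delta})\bigr)^{mn}.
\]

\begin{lemma}\label{lem:cover}
Assign an allocation $x(v)$ to each $v\in\V^m$. Then $\V^m$ can be partitioned into at most $N(\delta)$ classes such that $(v-v')^\top(x(v)-x(v'))\le\delta/2$ whenever $v$ and $v'$ are in the same class.
\end{lemma}
\begin{proof}
The vector $z(v)=\frac nm v+x(v)$ is nonnegative and has $\|z(v)\|_1\le2n$. Let $s=\sqrt{2\delta}/m$, and classify $v$ by the integer vector $\lfloor z(v)/s\rfloor$. Its $mn$ entries sum to at most $mn\sqrt{2/\delta}$, so there are at most $\binom{mn+\lfloor mn\sqrt{2/\delta}\rfloor}{mn}\le N(\delta)$ classes. Within a class, the inequality $ab\le(a+b)^2/4$ gives $\frac nm(v_{ij}-v'_{ij})(x_{ij}(v)-x_{ij}(v'))\le s^2/4$. Summing over all coordinates gives the bound $m^2s^2/4=\delta/2$.
\end{proof}

\begin{proposition}\label{prop:path}
Any two menus $A,B$ of size $K\ge3N(\delta)$ are joined by a path of three linear pieces with the following property. For each menu $M$ on the path there is a $\lambda\in[0,1]$ such that
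\begin{enumerate}[(i)]
\item every option of $M$ is a convex combination of options of $A$ and $B$, with total weight $\lambda$ on $A$;
\item $\lambda u_A+(1-\lambda)u_B-\delta\le u_M\le\lambda u_A+(1-\lambda)u_B$ on $\V^m$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each $v$, fix active options $a_v\in A$ and $b_v\in B$, and let $x(v)$ be the average of their allocations. Apply Lemma~\ref{lem:cover}, and let $S$ contain one point of each class. If $w\in S$ represents the class of $v$, then $a_v(w)\le a_w(w)$ and $b_v(w)\le b_w(w)$. Hence
\begin{equation}\label{eq:pair}
\bigl(u_A(v)-a_w(v)\bigr)+\bigl(u_B(v)-b_w(v)\bigr)\le2(v-w)^\top(x(v)-x(w))\le\delta .
\end{equation}
Both terms on the left are nonnegative, so each is at most $\delta$.

Since $K\ge3|S|$, there are distinct regular indices $i_w$, $w\in S$, that hold none of the selected options $a_w$ in $A$ and none of the selected options $b_w$ in $B$. Obtain $\widehat A$ from $A$ by writing $a_w$ at index $i_w$ for all $w\in S$. Obtain $\widehat B$ from $B$ in the same way, using $b_w$. The path is $A\to\widehat A\to\widehat B\to B$.

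Property (i) is immediate, with $\lambda=1$ on the first piece and $\lambda=0$ on the last. It implies the upper bound in (ii). The lower bound follows from \eqref{eq:pair}: the first piece keeps all $a_w$, the last piece keeps all $b_w$, and on the middle piece index $i_w$ holds $\lambda a_w+(1-\lambda)b_w$.
\end{proof}

To pass from utilities to payments, let $M^\eta$ be the menu $M$ with all prices multiplied by $1-\eta$.

\begin{lemma}\label{lem:discount}
Let $0<\eta<1$ and $(x,p)\in M$. If $v^\top x-(1-\eta)p=u_{M^\eta}(v)-r$, then $p\ge p_M(v)-r/\eta$.
\end{lemma}
\begin{proof}
We have $v^\top x-p+\eta p+r=u_{M^\eta}(v)\ge u_M(v)+\eta p_M(v)\ge v^\top x-p+\eta p_M(v)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $0<\eps\le1$. Any two RochetNet menus $M_1,M_2$ of size $K\ge3(11/\eps)^n$ are $\eps$-mode-connected by a path of five linear pieces. Moreover, for each menu $M$ on the path there is a $\lambda\in[0,1]$ with $p_M\ge\lambda p_{M_1}+(1-\lambda)p_{M_2}-\eps$ on all of $\V$.
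\end{theorem}
\begin{proof}
Let $\eta=\eps/2$ and $\delta=\eps^2/4$, so that $N(\delta)\le(11/\eps)^n$. The first piece goes from $M_1$ to $A=M_1^\eta$, and the last from $B=M_2^\eta$ to $M_2$. By Lemma~\ref{lem:discount} with $r=0$, a discount $\eta'\le\eta$ lowers each payment by at most $\eta'$.

Between $A$ and $B$ we use Proposition~\ref{prop:path}. Let $M$ be on that path and fix $v$. The option taken by the buyer is a convex combination of options of $A$ and $B$. Each of these falls short of $u_A(v)$ or $u_B(v)$, respectively, by some $r\ge0$. By (ii), the weighted average of these values $r$ is at most $\delta$. Averaging Lemma~\ref{lem:discount} gives
\[
p_M(v)\ge(1-\eta)\bigl(\lambda p_{M_1}(v)+(1-\lambda)p_{M_2}(v)-\delta/\eta\bigr)\ge\lambda p_{M_1}(v)+(1-\lambda)p_{M_2}(v)-\eps.\qedhere
\]
\end{proof}

\subsection{From linear tests to distributions}

For the lower bounds, we design a linear functional with a barrier and then realize it as a revenue. Define
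\[
U_M(y,t)=\max_{(x,p)\in M}\,(y^\top x-tp).
\]
This function is convex, nonnegative, nondecreasing in $y$, and continuous in $M$. For $y\in\V$ and $t\ge1$ it equals $t\,u_M(y/t)$. Thus $\partial_tU_M(y,t)=-p_M(y/t)$ for almost all $t\ge1$.

\begin{definition}
Fix $T>1$. Consider pairs $(y,\gamma)$, where $y\in\V$ and $\gamma$ is a signed measure on $[1,T]$ with $|\gamma([1,t])|\le1$ for all $t$. A \emph{test} is a functional
\[
L(M)=\int\!\!\int U_M(y,t)\,d\gamma(t)\,d\omega(y,\gamma),
\]
where $\omega$ is a finite nonzero measure on such pairs. Its \emph{weight} is the total mass of $\omega$. A menu is \emph{framed} if, for every $y$ used by the test, the buyer with valuation $y$ receives all items and $U_M(y,T)=0$.
\end{definition}

A single value $U_M(y,t)$ is a test of weight one. Linear combinations of tests are tests, and the weights add with the absolute values of the coefficients. The weight controls only the partial sums of $\gamma$, so rapidly alternating measures are cheap.

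\begin{lemma}\label{lem:real}
For every test $L$ of weight at most $w$, there are a distribution $F$ and constants $R$ and $0<Z\le2Tw$ such that $Z\cdot\rev M\le R+L(M)$ for all menus, with equality for framed menus.

In particular, suppose that $M_1,M_2$ are framed and have $L\ge b$, and that every path between them contains a menu with $L\le b'<b$. Then they are not $\eps$-mode-connected for any $\eps<(b-b')/(2Tw)$.
\end{lemma}
\begin{proof}
Fix $(y,\gamma)$ and let $\Gamma(t)=\gamma([1,t])$. Put mass $1$ on the valuation $y$, and density $1+\Gamma(t)\ge0$ on the valuations $y/t$ for $t\in[1,T]$. The total mass is at most $2T$. Let $x(y)$ be the allocation received at $y$. Since $U_M(y,t)=U_M(y,T)+\int_t^Tp_M(y/s)\,ds$, the payment integrates to
\[
p_M(y)+\int_1^T(1+\Gamma(t))\,p_M(y/t)\,dt=y^\top x(y)-(1+\Gamma(T))\,U_M(y,T)+\int U_M(y,t)\,d\gamma(t).
\]
The first two terms on the right sum to at most $\|y\|_1$, with equality for framed menus. Integrate over $\omega$ and divide by the total mass $Z$.
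\end{proof}

\subsection{Barriers for a fixed number of items}

The main tool is a linear functional on convex functions. It is positive on one function with about $k^d$ affine pieces, and on no function with fewer than half as many.

\begin{proposition}\label{prop:rigid}
For $d\ge2$ there are constants $\Lambda,C$ and an integer $r$ such that the following holds for all large integers $k$. Let $\Omega=\{z\in\R^d:\|z\|_1\le\Lambda k\}$ and
\[
\nu(V)=\frac1{d\Lambda k^2}\sum_{i=1}^d\bigl(V(\Lambda ke_i)+V(-\Lambda ke_i)-2V(0)\bigr).
\]
There is a smooth function $\psi$ supported in $\Omega$ such that $G(V)=k^{-d}\int\psi V-0.8\,\nu(V)$ has these properties.
\begin{enumerate}[(i)]
\item $G$ vanishes on affine functions, and $|\int_I\psi|\le C$ for every segment $I$ parallel to $\one$.
\item Let $V$ be a maximum of finitely many affine functions, of which $\kappa$ are active somewhere in $\Omega$ and nowhere outside it. Then $G(V)\le\bigl(1.03\sqrt{\kappa/k^d}-0.79\bigr)\,\nu(V)$.
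\item Some maximum $V_k$ of $(k+2r)^d$ affine functions, with coefficients bounded by $Ck^2$, has $G(V_k)\ge0.1$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:rigid}. We place two copies of $G$ in different regions of the valuation space. A menu can afford to serve either region, but halfway along a path it would have to serve both.

\begin{theorem}\label{thm:lower}
For every $n\ge2$ there is a $c_n>0$ such that, for all sufficiently large $K$, there are a distribution and two RochetNet menus of size $K$ that are not $c_nK^{-1/n}$-mode-connected. Hence $K^*(n,\eps)=\Theta(\eps^{-n})$ as $\eps\to0$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:rigid} with $d=n$ and $k=\lfloor(K-2)^{1/n}\rfloor-2r$. For large $K$ we have $K+1\le1.1k^n$. All constants below depend only on $n$.

\emph{The two regions.} We work in the $n$-dimensional affine space $\mathcal A=\{(y,t):\one^\top y=1\}$. Every affine function on $\mathcal A$ can be written uniquely as $y^\top x-tp$. Start with the menu consisting of the default option and
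\[
a_0=(\one,\tfrac{11}{36}),\qquad a_1=(\tfrac23\one,\tfrac5{36}),\qquad a_2=(\tfrac13\one,\tfrac1{18}).
\]
On $\mathcal A$, the unique active option is $a_0$ for $t<2$, then $a_1$ for $2<t<4$, then $a_2$ for $4<t<6$, and the default option for $t>6$. Let $T=7$, $t_1=3$, $t_2=5$ and $y_0=\one/n$. Fix a linear isomorphism $E$ from $\R^n$ onto the direction space of $\mathcal A$ with $E\one=(\mathbf 0,1)$, and set
\[
\Phi_j(z)=(y_0,t_j)+\tfrac\rho kEz\qquad(j=1,2).
\]
Here $\rho>0$ is a constant small enough that $y\in\V$ and $|t-t_j|\le1/2$ on $\Phi_j(\Omega)$. Define
\[
L(M)=G(U_M\circ\Phi_1)+G(U_M\circ\Phi_2),\qquad\nu_j(M)=\nu(U_M\circ\Phi_j).
\]
Lines parallel to $\one$ are mapped to lines of constant $y$, and those meeting $\Omega$ have measure $O(k^{n-1})$. By (i), $L$ is therefore a test of weight $O(1/k)$.

\emph{The endpoints.} Obtain $M_j$ by replacing $a_j$ with the options $a_j+\alpha k^{-2}\,\ell\circ\Phi_j^{-1}$, where $\ell$ ranges over the affine functions defining $V_k$, and pad to size $K$. By (iii), the new options differ from $a_j$ by $O(\alpha)$. For a small constant $\alpha>0$, they are feasible and $M_j$ is framed. Moreover, on $\Omega$ the function $U_{M_j}\circ\Phi_j$ is $\alpha k^{-2}V_k$ plus an affine function, while $U_{M_j}\circ\Phi_{3-j}$ is affine. Hence $L(M_j)\ge0.1\alpha k^{-2}$. Also $\nu_{3-j}(M_j)=0$, and $\nu_j(M_j)>0$ by (ii) and (iii).

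\emph{The barrier.} Every path from $M_1$ to $M_2$ contains a menu $M$ with $\nu_1(M)=\nu_2(M)$. Let $\kappa_j$ be the count in (ii) for $U_M\circ\Phi_j$. The two regions are disjoint, so $\kappa_1+\kappa_2\le K+1\le1.1k^n$. Therefore
\[
L(M)\le\bigl(1.03\sqrt{2.2}-1.58\bigr)\,\nu_1(M)\le0 .
\]
Lemma~\ref{lem:real} now gives a barrier of order at least $k^{-2}/k^{-1}=1/k$.
\end{proof}

The assumption $n\ge2$ is needed. For one item, first move all unused options to $(0,0)$. The others are the partial sums of vectors $\delta_i(1,\theta_i)$ with increasing $\theta_i$, and the revenue is $\sum_i\delta_i\theta_i\Pr[v\ge\theta_i]$. Moving all the weight $\sum_i\delta_i$ to the best $\theta_i$ loses nothing and leaves one nontrivial option. Condition (b) then gives $K^*(1,\eps)\le3$.

\begin{corollary}\label{cor:size}
For fixed $n\ge2$, the least menu size that achieves the optimal revenue up to an additive $\eps$ for every distribution on $\V$, or on $[0,1]^n$, is $\Theta(\eps^{-n})$.
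\end{corollary}
\begin{proof}
The two domains are equivalent up to a scaling by $n$. Finite menus approach the optimal revenue \citep{hn}. For a finite menu $M$, take $A=B=M^\eta$ in \eqref{eq:pair} and keep only the options $a_w$. By Lemma~\ref{lem:discount}, these $N(\delta)$ options lose at most $\eta+\delta/\eta$, which gives the upper bound. For the lower bound, use the distribution of Theorem~\ref{thm:lower}. By Proposition~\ref{prop:rigid}(ii), every menu with at most $k^n/2$ options has $L\le0$. Its revenue is thus smaller than $\rev{M_1}$ by $\Omega(1/k)$.
\end{proof}

\subsection{Barriers for many items}

The remaining two bounds use a family of valuations that no single option can serve well.

\begin{lemma}\label{lem:sets}
For every $Q\ge1$ there are $s=O(\log2Q)$ and sets $S_1,\dots,S_Q\subseteq\{1,\dots,s\}$ of size $s/2$ with the following property. Let $g=\one/(4s)$ and $w_i=\one_{S_i}/(4s)$. Then every $x\in[0,1]^s$ satisfies $x^\top(2w_i-g)\ge1/64$ for at most $64^2$ indices $i$.
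\end{lemma}
\begin{proof}
Let $\xi_i=(\xi_i',-\xi_i')$ with independent uniform $\xi'_i\in\{\pm1\}^{s/2}$. By Hoeffding's inequality, for a suitable $s=O(\log2Q)$ some outcome has $\xi_i^\top\xi_j\le s/64^2$ for all $i\ne j$. Let $S_i$ be the set of positive coordinates of $\xi_i$, so that $2w_i-g=\xi_i/(4s)$. If $x$ satisfies the inequality for $r$ indices, then summing and applying Cauchy--Schwarz gives $r/64\le\frac14\sqrt{r+r^2/64^2}$. Hence $r\le64^2/15$.
\end{proof}

In both constructions, $T=8$ and the first item always has $y$-coordinate $1/2$. The \emph{base option} $o_*$ sells half of this item at price $1/20$. The \emph{bundle} sells all items at price $1/4$.

\begin{theorem}\label{thm:sqrt}
There are absolute constants $c,C,\eps_0>0$ with the following property. If $k+1\le K<ck^2$ and $n\ge C\log2k$, then for some distribution there are two menus of size $K$ that are not $\eps_0$-mode-connected, although at most $k+2$ options of each are ever active.
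\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sets} with $Q=k$. Use the first item and two groups of $s$ items; any further items have value zero. Write $V(w,w')=U_M((\frac12,w,w'),4)$ and
\[
\nu_1=V(g,g)-V(0,g),\quad\nu_2=V(g,g)-V(g,0),\quad\pi_{ij}=V(g,g)-V(w_i,w_j).
\]
By monotonicity, $\pi_{ij}\ge0$ and $0\le\nu_1,\nu_2\le1/4$. The test $L=\nu_1+\nu_2-128\avg_{i,j}\pi_{ij}$ has weight at most $260$.

Let $M_1$ consist of the bundle and the $k$ options obtained from $o_*$ by adding the items $S_i$ of the first group at no charge. Define $M_2$ likewise with the second group, and pad both menus to size $K$. Both are framed. For $M_1$ we have $V(w,w')=\frac1{20}+\max_i\one_{S_i}^\top w$. Thus $\nu_1=1/8$, $\nu_2=0$ and all $\pi_{ij}=0$. The menu $M_2$ is symmetric, so $L=1/8$ at both ends.

Every path contains a menu with $\nu_1=\nu_2$. Suppose it has $L>1/16$. Then $\nu_1>1/32$ and $\avg\pi_{ij}<1/256$, so at least half of the pairs have $\pi_{ij}\le1/128$. For such a pair, take an option attaining $V(w_i,w_j)$, with allocations $x,x'$ on the two groups. Then
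\[
x^\top w_i\ge V(w_i,w_j)-V(0,w_j)\ge\nu_1-\pi_{ij},\qquad x^\top(g-w_i)\le V(g,w_j)-V(w_i,w_j)\le\pi_{ij}.
\]
So $x^\top(2w_i-g)\ge1/64$, and likewise $x'^\top(2w_j-g)\ge1/64$. By Lemma~\ref{lem:sets}, an option serves at most $64^4$ such pairs. Hence $K+1\ge k^2/(2\cdot64^4)$, a contradiction for small $c$. Thus $L\le1/16$, and Lemma~\ref{lem:real} applies.
\end{proof}

Consequently, $\sqrt{K+1}$ in condition (b) cannot be replaced by $C'\sqrt{K+1}$, for some absolute constant $C'$. The next theorem matches Theorem~\ref{thm:upper} up to the constant in the base.

\begin{theorem}\label{thm:many}
There is an absolute constant $c>0$ such that $K^*(n,\eps)\ge(c/\eps)^n$ whenever $2^{-\sqrt n}\le\eps\le c$.
\end{theorem}

The proof is in Appendix~\ref{app:many}. One endpoint spends its options on matching a random sign pattern, and the other on the sets of Lemma~\ref{lem:sets}. Halfway between them, the pattern would have to be matched separately for each set.

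\section{Mode Connectivity for the Affine Maximizer Auctions}

The exponent $n$ becomes $mn$, in both directions. The proofs are in Appendix~\ref{app:ama}.

\begin{theorem}\label{thm:ama-upper}
Let $0<\eps\le1$. Any two AMA menus of size $K\ge3(19m/\eps)^{mn}$ are $\eps$-mode-connected by a path of five linear pieces. The pointwise guarantee of Theorem~\ref{thm:upper} holds on $\V^m$.
\end{theorem}

\begin{theorem}\label{thm:ama-lower}
If $mn\ge2$, there is a $c_{m,n}>0$ such that, for all sufficiently large $K$, there are a distribution and two AMA menus of size $K$ that are not $c_{m,n}K^{-1/(mn)}$-mode-connected.
\end{theorem}

The upper bound discounts the boosts instead of the prices. For the lower bound, the terms $u_M(v_{-i})$ in \eqref{eq:pay} interfere with Lemma~\ref{lem:real}. We cancel them by adding profiles with fewer buyers to the distribution.

\section{Conclusion}

For fixed $m$ and $n$ with $mn\ge2$, the worst barrier between two menus of size $K$ has order $K^{-1/(mn)}$. The square root in the reducibility condition is also optimal.

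We have not proved $K^*(n,\eps)\ge(c/\eps)^n$ with a single constant $c$ for all $n\ge2$ and all $\eps$. Theorem~\ref{thm:many} covers only $\eps\ge2^{-\sqrt n}$, and the constant in Theorem~\ref{thm:lower} comes from a compactness argument. We also do not know whether the factor $m$ in the base of Theorem~\ref{thm:ama-upper} is needed. Independent values and AMAs with trainable weights remain open as well.

\appendix

\section{Detailed Proofs of the Lower Bounds for the RochetNet}\label{app:rochet}

\subsection{A rigid tiling}\label{app:rigid}

This subsection proves Proposition~\ref{prop:rigid}. All constants depend only on $d$, and $B_R$ is the open ball of radius $R$ around the origin. For a convex function $V$, let $\mu_V=\Delta V$ be its Laplacian, which is a nonnegative measure. Let $\MA_V(X)=\operatorname{vol}(\partial V(X))$ be its Monge--Amp\`ere measure. If convex functions converge locally uniformly on an open set, then both measures converge against continuous functions of compact support. For $\MA$, see \citet[Chapter~1]{gut}.

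\paragraph{The tiling.} Let $H=(d+1)I-\one\one^\top$, which is positive definite with $H\one=\one$, and put
\[
q(c)=\tfrac12c^\top Hc=\tfrac12\sum_ic_i^2+\tfrac12\sum_{i<j}(c_i-c_j)^2,\qquad\ell_c(z)=c^\top z-q(c),\qquad V_0=\max_{c\in\Z^d}\ell_c .
\]
The cell $P_c=\{\ell_c=V_0\}$ equals $Hc+P_0$, where $P_0$ is a polytope with $0$ in its interior. For $c\ne0$ we have $\ell_c(Hc/2)=0$, so $Hc\notin\operatorname{int}(2P_0)$.

Replace each square in $q$ by its piecewise linear interpolation at the integers. The resulting convex function agrees with $q$ on $\Z^d$, and its Legendre transform is $V_0$. Its domains of linearity are cut out by the hyperplanes $c_i\in\Z$ and $c_i-c_j\in\Z$. These are the simplices of the Freudenthal triangulation, which has vertex set $\Z^d$ and edge vectors $\pm\one_S$ for nonempty sets $S$. By duality, $P_c$ and $P_{c'}$ share a facet exactly when $cc'$ is an edge, and the facet has normal $c-c'$. In particular, no facet is parallel to $\one$.

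Choose a smooth $H\Z^d$-periodic function $\chi\ge0$ that vanishes exactly on the boundaries of the cells. Its mean along each line parallel to $\one$ is positive. After dividing by this mean, we have
\begin{equation}\label{eq:mean}
\int_0^1\chi(z+s\one)\,ds=1\quad\text{for all }z.
\end{equation}
Choose also a smooth $\varphi\ge0$ of compact support with $\sum_{c\in\Z^d}\varphi(z-Hc)=1$. Let $m_0=\int\varphi\,d\mu_{V_0}>0$ and $\lambda(V)=\int\varphi\,d\mu_V/m_0$. Since $\partial V_0(z+Hc)=\partial V_0(z)+c$, the measure $\MA_{V_0}$ has mass one per period. Hence $\int\varphi\,d\MA_{V_0}=1$.

\begin{lemma}\label{lem:exact}
There is an $R$ with $\operatorname{supp}\varphi\cup2P_0\subset B_R$ such that the following holds. If $V$ is convex on $B_R$ and $\int_{B_R}\chi\,d\mu_V=0$, then $V-\lambda(V)V_0$ is affine on a neighborhood of $\operatorname{supp}\varphi\cup2P_0$.
\end{lemma}
\begin{proof}
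Take an integer cube such that the cells $P_c$ with $c$ in the cube cover such a neighborhood. Let $B_R$ contain all these cells. Inside each of them $V$ is convex and harmonic, so it equals an affine function $f_c$. For an edge $cc'$, the functions $f_c$ and $f_{c'}$ agree on the common facet. Thus $f_c-f_{c'}=\lambda_{cc'}(\ell_c-\ell_{c'})$ for some scalar $\lambda_{cc'}$. Summing around a triangle shows that its three scalars are equal. As $d\ge2$, all edges in the cube are linked by chains of triangles. So all scalars have the same value $\lambda$, and $f_c-\lambda\ell_c$ does not depend on $c$. Finally, $\lambda=\lambda(V)$ by the definition of $\lambda(V)$.
\end{proof}

Call a finite maximum $V$ of affine functions \emph{regular} if $\int\varphi\,d\MA_V\ge(\lambda(V)/1.01)^d$ and every piece that is active at $0$ is active only in $\operatorname{int}(2P_0)$.

\begin{lemma}\label{lem:local}
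For every $\theta>0$ there is a $W$ such that every $V$ that is not regular satisfies
\[
\lambda(V)\le\theta\,\mu_V(B_R)+W\int_{B_R}\chi\,d\mu_V .
\]
\end{lemma}
\begin{proof}
Otherwise there are non-regular $V^j$ that violate the inequality with $W=j$. Scaling and adding affine functions, we may assume $\mu_{V^j}(B_R)=1$ and $V^j\ge V^j(0)=0$. The mean of $V^j$ over $\partial B_s$ is convex in $s$, vanishes at $s=0$, and has derivative at most $1/|\partial B_s|$ for $s<R$. So it is at most $s/|\partial B_s|$. The nonnegative convex functions $V^j$ are therefore locally uniformly bounded on $B_R$, and a subsequence converges locally uniformly to some $V$.

The numbers $\lambda(V^j)$ are bounded and exceed $\theta$. Hence $\int_{B_R}\chi\,d\mu_V=0$ and $\lambda(V)\ge\theta$. By Lemma~\ref{lem:exact}, $\int\varphi\,d\MA_{V^j}\to\lambda(V)^d$, so the first condition of regularity holds for large $j$. The pieces of $V^j$ that are active at $0$ converge to the tangent plane of $V$ at $0$. That plane lies strictly below $V$ on the boundary of $2P_0$. For large $j$, these pieces are thus inactive on that boundary. Their active sets are convex, so the second condition holds too. This is a contradiction.
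\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $I_j=\{1-j,\dots,k+j\}^d$ and $\zeta_j(z)=\sum_{c\in I_j}\varphi(z-Hc)$. Choose constants $r_0<r$ such that $\zeta_{r_0}=1$ on $Hc+B_R$ for all $c\in I_0$, and such that the cells $P_c$, $c\in I_r$, cover a neighborhood of $\operatorname{supp}\zeta_{r_0}$. These cells lie in $\Omega_0=\{\|z\|_1<C_1k\}$ for a constant $C_1$. Let $\Lambda=(200d+1)C_1$.

\emph{The functional $\nu$ controls all slopes on $\Omega_0$.} Let $V$ be convex. Subtracting an affine function, assume $V\ge V(0)=0$. If $x\in\partial V(z)$ with $z\in\Omega_0$, then the subgradient inequality at the points $\pm\Lambda ke_i$ gives
\[
\pm x_i\le\frac{V(\pm\Lambda ke_i)}{\Lambda k}+\frac{C_1}{\Lambda}\|x\|_\infty .
\]
The $2d$ first terms on the right are nonnegative and sum to $dk\nu(V)$. Hence $\|x\|_\infty\le dk\nu(V)\Lambda/(\Lambda-C_1)$. It follows that $\partial V(\Omega_0)$ lies in a box whose average side is at most $k\nu(V)(1+2dC_1/(\Lambda-C_1))=1.01k\nu(V)$. By the AM--GM inequality, and by integrating $\partial_i^2V$ along lines in direction $e_i$,
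\begin{equation}\label{eq:global}
\MA_V(\Omega_0)\le(1.01k\nu(V))^d,\qquad\sum_{c\in I_0}\mu_V(Hc+B_R)\le C_2k^d\nu(V)
\end{equation}
for a constant $C_2$. Here we used that every point lies in at most a constant number $C_3$ of the balls $Hc+B_R$.

\emph{Definition of $\psi$.} Take $W$ from Lemma~\ref{lem:local} with $\theta=0.01/C_2$. Let $\psi=\Delta(\zeta_0/m_0-C_3W\zeta_{r_0}\chi)$. Writing $\lambda_c=\lambda(V(\cdot+Hc))$, we have
\begin{equation}\label{eq:psi}
\int\psi V=\sum_{c\in I_0}\lambda_c-C_3W\int\zeta_{r_0}\chi\,d\mu_V .
\end{equation}

\emph{Property (i).} The functional $G$ vanishes on affine functions by \eqref{eq:psi}, and $\psi$ is bounded independently of $k$. The functions $\zeta_0$ and $\zeta_{r_0}$ are locally constant unless some coordinate of $H^{-1}z$ is within $O(1)$ of $0$ or $k$. As $H^{-1}\one=\one$, a line parallel to $\one$ meets this exceptional set within $2d$ intervals of length $O(1)$. On each remaining interval, $\psi$ is a constant multiple of $\Delta\chi$. By \eqref{eq:mean}, $\Delta\chi$ integrates to zero over every period along the line. So all integrals of $\psi$ over such segments are $O(1)$.

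\emph{Property (ii).} Let $J$ be the set of $c\in I_0$ for which $V(\cdot+Hc)$ is regular. For $c\in J$, a piece that is active at $Hc$ is active only in $Hc+\operatorname{int}(2P_0)\subset\Omega$, and this set contains no other point $Hc'$. Thus $|J|\le\min\{\kappa,k^d\}$. By H\"older's inequality, regularity and \eqref{eq:global},
\[
\sum_{c\in J}\lambda_c\le|J|^{1-1/d}\Bigl(\sum_{c\in J}\lambda_c^d\Bigr)^{1/d}\le1.01^2\Bigl(\frac{|J|}{k^d}\Bigr)^{1-1/d}k^d\nu(V)\le1.03\sqrt{\frac\kappa{k^d}}\;k^d\nu(V).
\]
The last step uses $d\ge2$. By Lemma~\ref{lem:local} and \eqref{eq:global},
\[
\sum_{c\in I_0\setminus J}\lambda_c\le0.01k^d\nu(V)+C_3W\int\zeta_{r_0}\chi\,d\mu_V .
\]
Inserting both bounds into \eqref{eq:psi} proves (ii).

\emph{Property (iii).} Let $V_k=\max_{c\in I_r}\ell_c$. It equals $V_0$ near $\operatorname{supp}\zeta_{r_0}$, so \eqref{eq:psi} gives $\int\psi V_k=k^d$. In each coordinate, its slopes lie in an interval of length $k+2r$. Hence $\nu(V_k)\le(k+2r)/k\le1.1$ for large $k$, and $G(V_k)\ge0.12$.
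\end{proof}

\subsection{A random sign pattern}\label{app:many}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
\emph{Parameters.} All constants are absolute. Let $a=10^{-3}$. Choose an integer $J$ such that $h=a/(2J+1)$ satisfies $h=\Theta(\eps)$ and $a^2h>384\eps$. By taking $c$ small, we may assume that $h$ is small and $n$ is large. Let $Q=\lceil C_1n/h^2\rceil$ for a large constant $C_1$, and take $s,g,w_i$ from Lemma~\ref{lem:sets}. Then $s=O(\sqrt n)$, so $d=n-1-s\ge n/2$.

A ball of radius $h\sqrt d$ in $\R^d$ has volume at most $(5h)^d$. Hence there is a set $Y\subset[0,1]^d$ of $N=\lceil(5h)^{-d}\rceil$ points with pairwise distances at least $h\sqrt d$. Let $K=\lfloor N/h\rfloor$ and $t_j=4+jh$ for $0\le j\le2J+1$. For $z\in[0,1]^d$, abbreviate $U(z,w,t)=U_M((\frac12,\frac adz,w),t)$, and put
\[
D(z,i)=\sum_{j=1}^{2J}(-1)^j\bigl(U(z,w_i,t_{j-1})-2U(z,w_i,t_j)+U(z,w_i,t_{j+1})\bigr).
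\]
This is a test of weight $2$. The second differences are nonnegative and their sum telescopes. Active prices lie in $[0,1]$, so $|D(z,i)|\le h$.

\emph{The signs.} Let $b=\lfloor c_1N/(n\log(1/h))\rfloor$ for a small constant $c_1$; then $b\ge1$. We claim that there are signs $\sigma_z$, $z\in Y$, such that
\begin{equation}\label{eq:signs}
\Bigl|\avg_{z\in Y}\sigma_zD(z,i)\Bigr|\le a^2h/16
\end{equation}
for every $i$, whenever $D$ is computed from at most $b$ options with prices in $[0,1]$.

Rounding all allocations and prices down to multiples of $h^3$ changes $U$ by at most $6h^3$. It therefore changes $D$ by at most $48Jh^3\le a^2h/32$. There are at most $\exp(8nb\log(1/h))$ rounded lists of options, and $Q\le2^n$ indices $i$. For each list and index, random signs give an average above $a^2h/32$ in absolute value with probability at most $2\exp(-a^4N/2048)$, by Hoeffding's inequality. For small $c_1$, a union bound proves the claim.

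\emph{The test.} Write $V(w)=U(0,w,4)$, $\nu=V(g)-V(0)$ and $\pi_i=V(g)-V(w_i)\ge0$. Let
\[
L=\avg_{z\in Y,\,i}\sigma_zD(z,i)+h\bigl(4a^2\nu-128\avg_i\pi_i\bigr).
\]
Its weight is at most $3$.

\emph{The endpoints.} The menu $M_1$ contains the bundle and, for each $z\in Y$ and each $j$ with $(-1)^j=-\sigma_z$, the option whose value at $(z',w,t)$ is
\[
\frac14-\frac t{20}+\frac a2\Bigl(\frac{\|z'\|_2^2-\|z'-z\|_2^2}d+(t-4)^2-(t-t_j)^2\Bigr).
\]
This expression is affine in $(z',t)$. The option allocates $z$ on the group of $d$ items and nothing on the last $s$ items. Its price and its share of the first item are within $2a$ of those of $o_*$. So it is feasible, it beats the bundle and the default option for $t\in[4,4+a]$, and $M_1$ is framed.

By the separation of $Y$, for $z\in Y$ the value $U(z,w,t_j)$ equals $\frac14-\frac{t_j}{20}+\frac a2(\|z\|_2^2/d+(t_j-4)^2)$ if $(-1)^j=-\sigma_z$, and is smaller by $ah^2/2$ otherwise. The second differences at these two kinds of indices are $0$ and $2ah^2$, respectively. Hence $\sigma_zD(z,i)=2Jah^2\ge a^2h/2$. Also $\nu=\pi_i=0$.

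The menu $M_2$ contains the bundle and the $Q$ options obtained from $o_*$ by adding the items $S_i$ at no charge. It is framed and has $D=0$, $\pi_i=0$ and $\nu=1/8$. Both menus have at most $K$ regular options, and we pad them to size $K$. Both satisfy $L\ge a^2h/2$.

\emph{The barrier.} Every path contains a menu with $\nu=1/16$. Call $i$ \emph{good} if $\pi_i\le1/128$. The other indices form a fraction of at most $128\avg_i\pi_i$, so their contribution to the first term of $L$ is cancelled by the last term.

For a good $i$, let $\mathcal C_i$ be the set of options that are active at some point $(z,w_i,t_j)$ with $z\in Y$. The value of an option with price at most $1$ changes by at most $2a$ between such a point and $(0,w_i,4)$. Hence each option in $\mathcal C_i$ has value at least $V(w_i)-4a$ at $(0,w_i,4)$. Its allocation $x$ on the last $s$ items therefore satisfies
\[
x^\top w_i\ge\nu-\pi_i-4a,\qquad x^\top(g-w_i)\le\pi_i+4a .
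\]
Thus $x^\top(2w_i-g)\ge1/64$. By Lemma~\ref{lem:sets}, $\sum_{i\text{ good}}|\mathcal C_i|\le64^2(K+1)$. The good indices with $|\mathcal C_i|>b$ thus form a fraction of at most $64^2(K+1)/(Qb)$, which is at most $a^2/16$ for large $C_1$. For all other good indices, \eqref{eq:signs} applies to $\mathcal C_i$. Altogether,
\[
L\le a^2h/16+a^2h/16+a^2h/4=3a^2h/8 .
\]
By Lemma~\ref{lem:real}, the barrier is at least $a^2h/384>\eps$. Hence $K^*(n,\eps)>K\ge(5h)^{-n}(5h)^{s+1}$. Since $5h\ge\eps\ge2^{-\sqrt n}$ and $s=O(\sqrt n)$, the last factor is at least $2^{-O(n)}$. This proves the theorem.
\end{proof}

\section{Detailed Proofs of the Mode Connectivity for AMAs}\label{app:ama}

For an AMA menu $M$, give each option the \emph{price} $q=u_M(0)-\beta\ge0$, and let $\bar u_M(v)=u_M(v)-u_M(0)=\max(v^\top x-q)$. Let $q_M(v)$ be the price of the option chosen at $v$. Since $\bar u_M\ge0$, we have $q_M\le m$. Formula \eqref{eq:pay} does not change when one constant is subtracted from all boosts, so
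\begin{equation}\label{eq:pay2}
p_M(v)=\sum_{i=1}^m\bar u_M(v_{-i})-(m-1)\,\bar u_M(v)+q_M(v).
\end{equation}

\subsection{Connecting large menus}

\begin{proof}[Proof of Theorem~\ref{thm:ama-upper}]
Let $\eta=\eps/(4m^2)$ and $\delta=\eps^2/(16m^2)$, so that $N(\delta)\le(19m/\eps)^{mn}$. Let $M^\eta$ be $M$ with all boosts, and hence all prices, multiplied by $1-\eta$. Lemma~\ref{lem:discount} holds with $q$ and $\bar u$ in place of $p$ and $u$. An option that is active in $M^\eta$ has original price at most $m/(1-\eta)\le2m$. Therefore
\begin{equation}\label{eq:shift}
\bar u_M\le\bar u_{M^\eta}\le\bar u_M+2m\eta .
\end{equation}

We use the same five pieces as in Theorem~\ref{thm:upper}, with $A=M_1^\eta$ and $B=M_2^\eta$. Let $M$ lie on the three middle pieces. Write $\bar u_\lambda$, $q_\lambda$ and $p_\lambda$ for the combinations of the respective functions of $M_1$ and $M_2$ with weights $\lambda$ and $1-\lambda$. Subtract $\lambda u_A(0)+(1-\lambda)u_B(0)$ from all boosts of $M$. By Proposition~\ref{prop:path} and \eqref{eq:shift}, the shifted function $u_M$ lies between $\bar u_\lambda-\delta$ and $\bar u_\lambda+2m\eta$. By Lemma~\ref{lem:discount}, averaged as before, the shifted boost of the chosen option is at most $-(1-\eta)(q_\lambda(v)-\delta/\eta)$. Now \eqref{eq:pay} and \eqref{eq:pay2} give
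\[
p_M(v)\ge p_\lambda(v)-m\delta-2m(m-1)\eta-m\eta-\delta/\eta\ge p_\lambda(v)-\eps .
\]
On the first and last pieces, the same computation applies with $\delta=0$ and a smaller discount.
\end{proof}

\subsection{Barriers}

For $y\in\V^m$, put $U_M(y,t)=\max(y^\top x-tq)$. This is nonnegative for $t\ge0$, continuous in $M$, and zero at $y=0$. Define tests as before. Call $M$ \emph{framed} if the following holds for every profile $y'$ obtained by zeroing some buyers, possibly none, in a profile used by the test: the allocation chosen at $y'$ maximizes welfare over all feasible allocations, and $U_M(y',T)=0$.

\begin{lemma}\label{lem:real-ama}
Lemma~\ref{lem:real} holds for AMAs, with $2T$ replaced by a constant depending only on $m$ and $T$.
\end{lemma}
\begin{proof}
It suffices to treat one pair $(y,\gamma)$. We use induction on the number $j$ of buyers with $y_i\ne0$. For $j=0$ the test vanishes and nothing needs to be added. For $j\ge1$, formula \eqref{eq:pay2} reads
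\[
p_M(y/t)=q_M(y/t)+\frac1t\Bigl(\sum_{i:\,y_i\ne0}U_M(y_{-i},t)-(j-1)\,U_M(y,t)\Bigr),
\]
and $q_M(y/t)=-\partial_tU_M(y,t)$ almost everywhere. Let
\[
f(t)=t^{j-1}\Bigl(1+\int_{[1,t]}s^{1-j}\,d\gamma(s)\Bigr).
\]
Integration by parts shows that the integral lies in $[-1,1]$, so $0\le f\le2T^{m-1}$. Moreover, $f(1)=1+\gamma(\{1\})$ and $df=(j-1)f\,dt/t+d\gamma$ on $(1,T]$.

Put mass $1/j$ on the profile $y$ and density $f$ on the profiles $y/t$. Integrating $f(t)\,q_M(y/t)$ by parts, we find that the total payment integrates to
\[
\frac1j\,y^\top x(y)-f(T)\,U_M(y,T)+\int U_M(y,t)\,d\gamma(t)+\sum_{i:\,y_i\ne0}\int U_M(y_{-i},t)\,d\tau(t),
\]
where $\tau$ has density $f(t)/t$ and an atom of mass $1/j$ at $t=1$. The first two terms sum to at most $1/j$ times the maximum welfare at $y$, with equality for framed menus. The last sum is a test of bounded weight on profiles with $j-1$ buyers. We cancel it by adding the measure that the induction hypothesis provides for its negative.
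\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ama-lower}]
We repeat the proof of Theorem~\ref{thm:lower} with $d=mn$ and a different starting menu. In the profile $y_0$, let buyer $i$ value each item at $(m+1-i)/((m+1)n)$. Let $\mathcal A=\{(y,t):\sum_{i,j}y_{ij}=m/2\}$, which has dimension $d$. The starting menu consists of the default option and
\begin{itemize}
\item for each buyer, a \emph{top option} giving all items to that buyer, all at the same price $P$;
\item options $a_1$ and $a_2$ with all allocation entries equal to $2\theta$ and $\theta$, where $\theta=1/(4m(m+1))$.
\end{itemize}
The boosts are the negatives of the prices. Choose the prices so that at $(y_0,t)$ the active option changes from the top option of buyer $1$ to $a_1$, then to $a_2$, and then to the default option, at $t=2(m+1)$, $4(m+1)$ and $6(m+1)$. Each price increment is the value increment divided by the corresponding $t$, so $P<1/(2(m+1))$. Let $t_1=3(m+1)$, $t_2=5(m+1)$ and $T=7(m+1)$.

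Zero any proper subset of the buyers in $y_0$, and take $t=1$. The top option of the first remaining buyer has value greater than $1/(2(m+1))$, whereas $a_1$ and $a_2$ have value at most $1/(4(m+1))$. So that top option is the unique active option. It maximizes welfare, because the values of each item decrease strictly with $i$. At $t=T$, the default option is the unique active option. All these inequalities are strict. They persist for $y$ near $y_0$ and under small perturbations of $a_1$ and $a_2$, whose allocations are interior points of the feasible set.

Now take $k=\lfloor(K-m-1)^{1/d}\rfloor-2r$, and define $\Phi_j$, $L$, $M_1$ and $M_2$ as in Theorem~\ref{thm:lower}, with $\rho$ and $\alpha$ small. The menus $M_1,M_2$ are framed and have $L=\Omega(k^{-2})$. The test has weight $O(1/k)$, and every path between the two menus contains a menu with $L\le0$. Lemma~\ref{lem:real-ama} gives a barrier of order at least $1/k=\Theta(K^{-1/(mn)})$.
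\end{proof}

\end{document}
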